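\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\Prym}{\mathrm{Pr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Nm}{Nm}

\title[Counting fibers on Jacobians and Pryms]{Counting fibers: the degree of irrationality of Jacobians and Pryms}
\author{Claude}
\date{Autonomous unpublished manuscript}

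\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moretti and Rojas that every Jacobian of dimension $g$ has degree of irrationality at most $2^g$. The points in a fiber of Tevelev's cross-ratio map impose independent conditions on second order theta functions, so there are at most $2^g$ of them. We also obtain the bound $2^{2g-3}$ for Prym varieties of dimension $g-1$, by counting the lifts of a canonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complex projective curve $C$ of genus $g\geq2$, with $g+3$ distinct marked points. A general line bundle of degree $g+1$ on $C$ defines a map to $\bP^1$, and the images of the marked points have $g$ independent cross-ratios. The result is a rational map
\[
\Lambda:JC\cong\Pic^{g+1}(C)\dashrightarrow\bA^g,
\]
introduced by Tevelev \cite{tevelev} under the name of \emph{scattering amplitude map}. He proved that $\Lambda$ is always dominant and, by means of real algebraic curves, that it has degree $2^g$ when the pointed curve is general. This number was later recomputed through the geometry of Hurwitz spaces \cite{cps}, and through limit linear series and Schubert calculus \cite{fl}.

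The purpose of this note is to show that the inequality $\deg(\Lambda)\leq2^g$ holds on every curve for a very simple reason. This gives a short proof of the following result of Moretti and Rojas \cite{mr}:

\begin{thmIntr}\label{thm:jacobian}
The Jacobian of every smooth projective curve $C$ of genus $g\geq2$ satisfies $\irr(JC)\leq2^g$.
\end{thmIntr}

Here $\irr(X)$ denotes the \emph{degree of irrationality} of a variety $X$, that is, the least degree of its function field over a purely transcendental subfield. For an abelian variety of dimension $g$ it is at least $g+1$ \cite{ap}; for abelian surfaces, see \cite{chen}. The proof of Theorem~\ref{thm:jacobian} in \cite{mr} uses Fourier--Mukai methods and a generation theorem of Pareschi to show that a twisted Picard bundle on $C^{(g)}$ is globally generated, then computes its top Chern class and converts the bundle into a rational map. Since the degree of a generically finite map cannot increase under specialization, the theorem is also implicit in Tevelev's two results, a connection that seems to have gone unnoticed. We use none of these results.

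Our argument is as follows. If two different maps $C\to\bP^1$ of degree $g+1$ agree at the marked points, their remaining coincidences form an effective divisor of degree $g-1$. Hence there is a theta divisor in $JC$ containing the sum of any two distinct points in a fiber of $\Lambda$. It does not contain the double of a general point. These two properties force the points of a general fiber to impose independent conditions on a $2^g$-dimensional space of second order theta functions. Beyond the basic theory of the Jacobian, we only need the Riemann--Roch theorem (on $C$ and on $JC$) and the theorem of the square. There is no Chern class computation, degeneration or transversality argument.

The linear independence step is borrowed from the work on strange duality of Belkale \cite{belkale} and Marian--Oprea \cite{mo}; the divisors in Lemma~\ref{lem:theta} are the rank one case of those in \cite[Section~2]{mo}. Those authors first solve an enumerative problem, and then conclude that certain theta functions form a basis. Our contribution is to apply the idea to $\Lambda$ in the opposite direction, so that linear independence replaces the enumeration.

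The last section treats the second theorem stated in \cite{mr}, which concerns the Prym variety of a connected \'etale double cover of $C$:

\begin{thmIntr}\label{thm:prym}
Every Prym variety $\Prym$ of dimension $g-1\geq1$ satisfies $\irr(\Prym)\leq2^{2g-3}$.
\end{thmIntr}

Here too a known map suffices, namely the norm map from the variety of odd divisors to the canonical system of $C$. The bound is then a direct consequence of Mumford's description of Prym varieties. Our proof also avoids a numerical problem in the original one (see Remark~\ref{rem:chern}).

\section{Preliminaries}

We work over $\mathbb{C}$. Thus, if a morphism between irreducible varieties of the same dimension has finite fibers, then it is dominant and its degree is the number of points in a general fiber.

\subsection{Counting points via theta functions}

Let $A$ be an abelian variety of dimension $g$, and let $\Theta\subset A$ be an effective divisor defining a principal polarization. Write $\Theta_\alpha$ for the translate of $\Theta$ by $\alpha\in A$. We need two textbook facts, valid for all $\alpha,\beta\in A$:
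\begin{equation}\label{eq:square}
\Theta_\alpha+\Theta_\beta\sim\Theta+\Theta_{\alpha+\beta},
\qquad\qquad
h^0\big(A,\cO_A(\Theta+\Theta_\alpha)\big)=2^g.
\end{equation}
The first is the theorem of the square, and the second is Riemann--Roch for an ample line bundle on $A$ (see \cite[Sections 6 and 16]{mumford-av}).

\begin{lem}\label{lem:theta}
Let $S\subset A$ be a subset such that, for all $\alpha,\beta\in S$,
\[
\alpha+\beta\in\Theta\iff\alpha\neq\beta.
\]
Then $S$ has at most $2^g$ elements.
\end{lem}

\begin{proof}
Fix a point $\gamma\notin\Theta$, and for $\alpha\in S$ consider the effective divisor
\[
D_\alpha:=\Theta_{-\alpha}+\Theta_{\alpha-\gamma}.
\]
By \eqref{eq:square}, $D_\alpha$ is the divisor of a section $u_\alpha$ in the $2^g$-dimensional space $H^0(A,\cO_A(\Theta+\Theta_{-\gamma}))$, which does not depend on $\alpha$.

A point $\beta$ lies on $D_\alpha$ if and only if $\beta+\alpha\in\Theta$ or $\beta-\alpha+\gamma\in\Theta$. So $u_\alpha$ vanishes at every $\beta\in S\setminus\{\alpha\}$. It does not vanish at $\alpha$, because $2\alpha\notin\Theta$ and $\gamma\notin\Theta$. Evaluating a linear relation at the points of $S$, we see that the sections $u_\alpha$ ($\alpha\in S$) are linearly independent.
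\end{proof}

\subsection{Pencils and cross-ratios}

We now recall the construction of $\Lambda$ from \cite[Section~2]{tevelev}. Fix distinct points $p_1,\dots,p_{g+3}\in C$ and put $B:=p_1+\dots+p_{g+3}$. Let $W\subset\Pic^{g-1}(C)$ be the divisor of effective line bundles; any translate of $W$ in $JC=\Pic^0(C)$ defines the canonical principal polarization.

\begin{lem}\label{lem:open}
The line bundles $L\in\Pic^{g+1}(C)$ with the following properties form a dense open subset $U$.
\begin{enumerate}
\item[(a)] $h^1(C,L(-p))=0$ for every $p\in C$.
\item[(b)] $h^0(C,L(-p_i-p_j))=0$ for all $i\neq j$.
\item[(c)] $h^0(C,L^{\otimes2}(-B))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Serre duality, (a) fails exactly on the image of the map
\[
C\times C^{(g-2)}\longrightarrow\Pic^{g+1}(C),\qquad(p,E)\longmapsto\omega_C(p-E),
\]
which is closed of dimension at most $g-1$. The line bundles in (b) and (c) have degree $g-1$. Each of these finitely many conditions fails exactly on the preimage of $W$ under a surjective morphism $\Pic^{g+1}(C)\to\Pic^{g-1}(C)$, hence on a proper closed subset.
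\end{proof}

Let $L\in U$. By (a) and Riemann--Roch, $h^0(L)=2$ and $h^0(L(-p))=1$ for all $p\in C$, so $|L|$ is a base point free pencil. By (b), the associated map to $\bP^1$ takes distinct values at the points $p_i$. There is therefore a unique choice of coordinate on the target for which this map $\varphi_L:C\to\bP^1$ satisfies
\[
\varphi_L(p_{g+1})=0,\qquad\varphi_L(p_{g+2})=1,\qquad\varphi_L(p_{g+3})=\infty.
\]
We define
\[
\Lambda:U\longrightarrow\bA^g,\qquad L\longmapsto\big(\varphi_L(p_1),\dots,\varphi_L(p_g)\big).
\]
This is a morphism. Indeed, by cohomology and base change for a Poincar\'e bundle, a basis $s_0,s_1$ of $H^0(L)$ can be chosen algebraically in $L$, locally on $U$; the coordinates of $\Lambda$ are then cross-ratios of the distinct points $[s_0(p_i):s_1(p_i)]$.

\section{Application to Jacobians}

The two lemmas combine as follows.

\begin{prop}\label{prop:fibers}
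Every fiber of $\Lambda:U\to\bA^g$ has at most $2^g$ points.
\end{prop}

\begin{proof}
Let $F\subset U$ be a fiber. We claim that for all $L,M\in F$,
\begin{equation}\label{eq:key}
L\otimes M(-B)\in W\iff L\neq M.
\end{equation}
If $L=M$, then $L\otimes M(-B)\notin W$ by Lemma~\ref{lem:open}(c). Suppose that $L\neq M$, and write $\varphi_L=[s_0:s_1]$ and $\varphi_M=[t_0:t_1]$ for suitable bases of $H^0(L)$ and $H^0(M)$. The section
\[
s_0t_1-s_1t_0\in H^0(C,L\otimes M)
\]
vanishes precisely where $\varphi_L$ and $\varphi_M$ agree. It is nonzero, since these maps pull $\cO_{\bP^1}(1)$ back to different line bundles. It vanishes at $p_1,\dots,p_g$ because $\Lambda(L)=\Lambda(M)$, and at $p_{g+1},p_{g+2},p_{g+3}$ by the normalization. Hence $L\otimes M(-B)$ is effective of degree $g-1$, which proves \eqref{eq:key}.

Now fix any $N\in\Pic^{g+1}(C)$, and consider in $JC$ the translates
\[
\Theta:=\big\{\alpha\in JC:\ \alpha\otimes N^{\otimes2}(-B)\in W\big\},
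\qquad
S:=\big\{L\otimes N^{-1}:\ L\in F\big\}
\]
of $W$ and $F$. Then \eqref{eq:key} is exactly the hypothesis of Lemma~\ref{lem:theta}, and so $|F|=|S|\leq2^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}]
The variety $U$ has dimension $g$ and is birational to $JC$. By Proposition~\ref{prop:fibers}, the morphism $\Lambda:U\to\bA^g$ is dominant of degree at most $2^g$.
\end{proof}

\begin{rem}
Since $\deg(\Lambda)=2^g$ for a general pointed curve \cite{tevelev}, the constant in Lemma~\ref{lem:theta} and Proposition~\ref{prop:fibers} cannot be lowered.
\end{rem}

\section{The Prym case}

This section is independent of the previous one.

\subsection{Even and odd line bundles}

Let $f:\tC\to C$ be a connected \'etale double cover, with involution $\sigma$. Its Prym variety $\Prym$ is the identity component of the kernel of $\Nm_f:J\tC\to JC$, and has dimension $g-1$. Split the set
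\[
\big\{L\in\Pic^{2g-2}(\tC):\ \Nm_f(L)=\omega_C\big\}=\Prym^+\sqcup\Prym^-
\]
according to whether $h^0(\tC,L)$ is even or odd. We use the following foundational facts, due to Mumford (see \cite{mumford-theta} and \cite[Section~6]{mumford-prym}):
\begin{enumerate}
\item[(i)] Both $\Prym^+$ and $\Prym^-$ are translates of $\Prym$.
\item[(ii)] For every $p\in\tC$, tensoring with $\cO_{\tC}(\sigma(p)-p)$ exchanges $\Prym^+$ and $\Prym^-$.
\end{enumerate}

The closed subset $X^-:=\{D\in\tC^{(2g-2)}:\ \cO_{\tC}(D)\in\Prym^-\}$ of \emph{odd divisors} comes with two morphisms
\[
\pi:X^-\longrightarrow\Prym^-,\quad D\longmapsto\cO_{\tC}(D),
\qquad\qquad
h:X^-\longrightarrow|\omega_C|\cong\bP^{g-1},\quad D\longmapsto f_*D.
\]
Varieties of divisors lying over a linear system are a classical tool in Prym theory; see for instance \cite{beauville,sv}.

\subsection{Proof of Theorem~\ref{thm:prym}}

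An effective divisor on $C$ has finitely many effective lifts to $\tC$. Hence $h$ has finite fibers, and $\dim X^-\leq g-1=\dim\Prym^-$. On the other hand, the fiber of $\pi$ over $L$ is the linear system $|L|$, which is nonempty because $h^0(L)$ is odd. These fibers cannot all have positive dimension, so the open subset
\[
V:=\big\{L\in\Prym^-:\ h^0(\tC,L)=1\big\}
\]
is nonempty. By (i), it is birational to $\Prym$. Sending $L\in V$ to the unique divisor of $|L|$ defines an injective morphism $V\to X^-$ (by cohomology and base change). Its composition with $h$ is a morphism $V\to\bP^{g-1}$ with finite fibers, which is therefore dominant. To bound its degree, it suffices to show that a general fiber of $h$ has $2^{2g-3}$ points.

As $|\omega_C|$ is base point free, a general canonical divisor consists of distinct points $q_1,\dots,q_{2g-2}$. It has $2^{2g-2}$ effective lifts, obtained by choosing one of the two preimages of each $q_i$, and the class of each lift lies in $\Prym^+\sqcup\Prym^-$. By (ii), changing the choice over $q_1$ gives a bijection between the even lifts and the odd lifts. So exactly $2^{2g-3}$ lifts belong to $X^-$.\qed

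\begin{rem}\label{rem:chern}
In \cite[Section~5]{mr}, the number $2^{2g-3}$ arises as a top Chern class on a birational model $\psi:\widetilde{X^-}\to\Prym$. The computation uses the formula $\psi_*x^k=2^{k-1}\xi^k/k!$ for $0\leq k\leq g-1$, where $\xi$ is the principal polarization and $x$ is the class of the divisors through a fixed point. For $k=0$, however, the left-hand side is $1$ rather than $1/2$. With this correction that computation gives $2^{2g-3}+2^{g-2}$. The proof above shows that the bound stated in \cite{mr} holds nonetheless.
\end{rem}

\begin{thebibliography}{Mum74}

\bibitem[AP92]{ap}
A.~Alzati and G.~P.~Pirola, \emph{On the holomorphic length of a complex projective variety}, Arch. Math. \textbf{59} (1992), 398--402.

\bibitem[Bea82]{beauville}
A.~Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. \textbf{45} (1982), 357--383.

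\bibitem[Bel08]{belkale}
P.~Belkale, \emph{The strange duality conjecture for generic curves}, J. Amer. Math. Soc. \textbf{21} (2008), 235--258.

\bibitem[CPS22]{cps}
A.~Cela, R.~Pandharipande and J.~Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 479--510.

\bibitem[Che19]{chen}
N.~Chen, \emph{Degree of irrationality of very general abelian surfaces}, Algebra Number Theory \textbf{13} (2019), 2191--2198.

\bibitem[FL23]{fl}
G.~Farkas and C.~Lian, \emph{Linear series on general curves with prescribed incidence conditions}, J. Inst. Math. Jussieu \textbf{22} (2023), 2857--2877.

\bibitem[MO07]{mo}
A.~Marian and D.~Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. \textbf{168} (2007), 225--247; arXiv:math/0605097.

\bibitem[MR26]{mr}
F.~Moretti and A.~Rojas, \emph{Picard bundles and the degree of irrationality of Jacobians and Pryms}, arXiv:2605.18469 (May 2026).

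\bibitem[Mum70]{mumford-av}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Mum71]{mumford-theta}
D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[Mum74]{mumford-prym}
D.~Mumford, \emph{Prym varieties I}, in: Contributions to Analysis, Academic Press, 1974, 325--350.

\bibitem[SV01]{sv}
R.~Smith and R.~Varley, \emph{A Riemann singularities theorem for Prym theta divisors, with applications}, Pacific J. Math. \textbf{201} (2001), 479--509.

\bibitem[Tev25]{tevelev}
J.~Tevelev, \emph{Scattering amplitudes of stable curves}, Geom. Topol. \textbf{29} (2025), 3063--3128; arXiv:2007.03831.

\end{thebibliography}

\end{document}
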